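\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Universal Scaling of Distributed Queues from One Lyapunov Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the steady-state moment bound of Liu and Ying for load balancing with $N$ servers, at most $b$ jobs per server, and load $\lambda=1-N^{-\alpha}$, $0.5\le\alpha<1$. We add to the number of jobs a correction that depends only on the number of idle servers, and show that the sum has negative drift whenever it is large. The bound then follows from a standard tail estimate. The proof needs no Stein's method, no state-space collapse and no recursion over moments. It also gives more than the original theorem: (i) the logarithmic factor disappears; (ii) the moment order is not restricted by $N$; and (iii) only one of the three conditions on the algorithm is used.
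\end{abstract}

\section{Introduction}
A data center that dispatches jobs to local queues can have idle servers and waiting jobs at the same time. The delay this causes matters most when the load is close to capacity. For load $\lambda=1-N^{-\alpha}$ with $0.5\le\alpha<1$, Liu and Ying \cite{LY} showed that the delay vanishes as $N$ grows, for a set $\Pi$ of algorithms containing join-the-shortest-queue (JSQ), idle-one-first (I1F) and power-of-$d$-choices (Po$d$) with large $d$. Their main theorem bounds the moments of the amount by which the number of jobs exceeds $N+O(N^\alpha\log N)$.

The proof in \cite{LY} solves Stein's equation for a fluid model, expands a generator difference into three terms, and bounds two of them by gradient estimates. For the third it proves state-space collapse, using a Lyapunov function and a tail bound. It then solves a recursion over moments with shifting thresholds. We show that the tail bound alone is enough, once it is applied to a different function. Our results are as follows.
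\begin{itemize}
\item[(i)] We give an explicit function that dominates the number of jobs in excess of $N$ and has drift at most $-N^{1-\alpha}/2$ above the level $6bN^\alpha$ (Lemma~\ref{lem:drift}). This calculation is the only new step.
\item[(ii)] We deduce the main theorem of \cite{LY} with its stated constants, and a stronger bound without the factor $\log N$ (Theorem~\ref{thm:main}).
\item[(iii)] It follows that, for fixed $b$, the mean number of waiting jobs is $O(N^\alpha)$ under every algorithm in $\Pi$ (Corollary~\ref{cor:wait}). This is the upper half of the $\Theta(N^\alpha)$ scaling conjectured in \cite{LY}.
\end{itemize}

\subsection{Related Work}
Many-server heavy-traffic analysis goes back to Halfin and Whitt \cite{HW}, who studied a shared queue at $\alpha=0.5$. For JSQ in that regime, Eschenfeldt and Gamarnik \cite{EG} found the diffusion limit. Braverman \cite{Bra} proved tightness at steady state with a Lyapunov function constructed from the fluid model. Gupta and Walton \cite{GW} analyzed $\alpha=1$ by averaging over the fast fluctuations of the number of idle servers, and Liu and Ying \cite{LYsub} treated $\alpha<0.5$.

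For $0.5<\alpha<1$, Zhao, Banerjee and Mukherjee \cite{ZBM} used a renewal analysis to obtain stretched-exponential tail bounds and a Gamma limit for JSQ with infinite buffers. This settled the $N^\alpha$ scaling for JSQ. You \cite{You} recently extended the stationary limits, with convergence of means, to infinite-buffer policies that always choose an idle server when there is one and do no worse than uniform routing. His estimates use a cubic potential and a product identity. These results do not cover $\Pi$, whose members may ignore up to $N^{1-\alpha}/4$ idle servers and may occasionally miss any number of them. The closest work to ours remains \cite{LY}, together with \cite{LYhet}, where a moment bound of the same form is proved for heterogeneous servers, again by Stein's method and state-space collapse.

We borrow three ideas. The observation that a large backlog drives down the number of idle servers is the basis of the collapse lemma in \cite{LY}. Correcting a slow variable by a function of a fast one is the classical perturbed test function method \cite{Kus}. The passage from drift to tails is due to Hajek \cite{Haj} and, in the form we use, to Bertsimas, Gamarnik and Tsitsiklis \cite{BGT}. We include its short proof, so no outside result is needed for the theorem.

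\section{Model and Main Results}
We use the model of \cite{LY}. There are $N\ge2$ servers with independent exponential service times of rate one. Jobs arrive as a Poisson process of rate $\lambda N$, where $\lambda=1-N^{-\alpha}$ and $0.5\le\alpha<1$, and are routed on arrival. Each server works in order of arrival and holds at most $b\ge1$ jobs, including the one in service. A job sent to a full server is lost.

The state is $s=(s_1,\dots,s_b)$, where $s_i$ is the fraction of servers holding at least $i$ jobs, and $s_{b+1}=0$. In state $s$, an arrival is sent to a server holding at least $i$ jobs with probability $A_i(s)$. The state evolves as a finite irreducible Markov chain. We write $G$ for its generator and $S$ for a state drawn from its stationary distribution, so that $E[Gf(S)]=0$ for every function $f$.

Given a positive integer $r$, the set $\Pi$ consists of the algorithms with the following properties.
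\begin{itemize}
\item[(P1)] $A_1(s)\le 1/\sqrt N$ whenever $s_1\le 1-\frac1{4N^\alpha}$.
\item[(P2)] $A_2(s)\le 10\,(2r/N^{1-\alpha})^r$ whenever $s_2\le0.95$.
\item[(P3)] $A_b(s)\le s_b$ for all $s$.
\end{itemize}
Our theorem uses only (P1). JSQ, I1F and join-the-idle-queue satisfy it, since for them $A_1(s)=0$ when $s_1<1$. Po$d$ satisfies it for $d\ge N^\alpha\log^2N$ and $N\ge8$, since then $A_1(s)\le s_1^d\le e^{-(\log^2N)/4}\le1/\sqrt N$ in the states concerned.

\begin{theorem}\label{thm:main}
Under any algorithm satisfying (P1), and hence any algorithm in $\Pi$, for every positive integer $r$,
\begin{equation}\label{eq:strong}
E\left[\left(\max\left\{\sum_{i=1}^bS_i-1-\frac{6b}{N^{1-\alpha}},\,0\right\}\right)^r\right]\le 2\left(\frac{2r}{N^{1-\alpha}}\right)^r.
\end{equation}
In particular, with $k=32rb+1$,
\begin{equation}\label{eq:LY}
E\left[\left(\max\left\{\sum_{i=1}^bS_i-1-\frac{k\log N}{N^{1-\alpha}},\,0\right\}\right)^r\right]\le 10\left(\frac{2r}{N^{1-\alpha}}\right)^r.
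\end{equation}
\end{theorem}

Inequality \eqref{eq:LY} is the main theorem of \cite{LY}, where it is stated for algorithms in $\Pi$ under the further assumption $N^{1-\alpha}>32r\log N$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

We next turn to delay. At steady state, let $W$ be the waiting time of an admitted job, and let $p_{\mathcal W}$ be the probability that an arrival is sent to a busy server.

\begin{corollary}\label{cor:wait}
Under (P1), the mean number of waiting jobs satisfies
\[
E\left[N\sum_{i=2}^bS_i\right]\le(6b+9)N^\alpha .
\]
If also (P3) holds, $b\ge2$ and $N^{1-\alpha}\ge44$, then
\[
E[W]\le\frac{12b+18}{N^{1-\alpha}}\qquad\text{and}\qquad p_{\mathcal W}\le\frac{12b+39}{N^{1-\alpha}}.
\]
\end{corollary}

For fixed $b$, these bounds are smaller by a factor of order $\log N$ than the corresponding ones in \cite{LY}. We do not prove matching lower bounds.

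\section{Idle Servers in the Heavy Traffic Regime and a Lyapunov Function}
Write
\[
\beta=N^{1-\alpha},\qquad M=N^\alpha,\qquad\text{so that}\qquad \lambda N=N-\beta,\quad \beta M=N,\quad \beta\le\sqrt N\le M.
\]
In state $s$, the number of idle servers, the number of waiting jobs, and the number of jobs in excess of $N$ are
\[
I=N(1-s_1),\qquad Q=N\sum_{i=2}^bs_i,\qquad X=N\sum_{i=1}^bs_i-N=Q-I.
\]

We first explain the idea informally. The drift of $X$ is at most $I-\beta$, which is negative when few servers are idle. The drift of $Q$ is at most $\lambda NA_1(s)-Ns_2$. By (P1), this is negative when many servers are idle and the backlog is large. We therefore want a function that moves like $X$ for small $I$ and like $Q$ for large $I$. An abrupt switch would add a drift of order $N$ at the switching point, because $I$ can jump at a rate of that order. Spreading the switch over $4M$ values of $I$ cuts this cost to $N/(4M)=\beta/4$, which the spare capacity $\beta$ can absorb.

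Accordingly, define weights $w_j$ for integers $j\ge0$, and the Lyapunov function $V$, by
\begin{equation}\label{eq:V}
w_j=\min\left\{\frac{(j-\beta/4)^+}{4M},\,1\right\},\qquad
V(s)=X+\sum_{j=1}^{I}w_j=Q-\sum_{j=1}^I(1-w_j),
\end{equation}
where $x^+=\max\{x,0\}$. Since $0\le w_j\le1$, we have
\begin{equation}\label{eq:sandwich}
X\le V\le Q\le bNs_2 .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We bound the drift of $V$, convert this into a tail bound, and integrate. Throughout, (P1) holds and $K=6bM$.

\subsection{Drift bound}
\begin{lemma}\label{lem:drift}
Every transition changes $V$ by at most one, and only arrivals can increase it. Moreover, $GV(s)\le-\beta/2$ whenever $V(s)>K$.
\end{lemma}

\begin{proof}
Fix $s$, and write $w=w_I$ and $A_i=A_i(s)$. By \eqref{eq:V}, the transitions act as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
transition & rate & effect & change in $V$\\
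\hline
arrival at an idle server & $\lambda N(1-A_1)$ & $I\to I-1$ & $1-w$\\
admitted arrival at a busy server & $\lambda N(A_1-A_b)$ & $Q\to Q+1$ & $1$\\
departure that empties a server & $N(s_1-s_2)$ & $I\to I+1$ & $-(1-w_{I+1})$\\
any other departure & $Ns_2$ & $Q\to Q-1$ & $-1$\\
\hline
\end{tabular}
\end{center}
This proves the first sentence of the lemma. Since $w_{I+1}\le w+\frac1{4M}$, replacing $w_{I+1}$ by $w$ in the third row costs at most $\frac N{4M}=\frac\beta4$. Using also $A_b\ge0$ and $\lambda N-Ns_1=I-\beta$, we obtain
\begin{align}
GV(s)&\le\lambda N(1-A_1)(1-w)+\lambda NA_1-N(s_1-s_2)(1-w)-Ns_2+\frac\beta4\nonumber\\
&=(1-w)(I-\beta)+w\,(\lambda NA_1-Ns_2)+\frac\beta4.\label{eq:mix}
\end{align}
If $w<1$, then $I\le\beta/4+4Mw$ by the definition of $w$. So for every value of $w$,
\[
(1-w)(I-\beta)\le(1-w)\left(4Mw-\frac{3\beta}4\right)\le5Mw-\frac{3\beta}4,
\]
where the last step uses $\beta\le M$. If $w>0$, then $I>\beta/4$, so (P1) gives $\lambda NA_1\le\sqrt N\le M$. So for every value of $w$, we have $w\lambda NA_1\le Mw$. Substituting both bounds into \eqref{eq:mix} yields
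\[
GV(s)\le-\frac\beta2+w\,(6M-Ns_2).
\]
Finally, $V(s)>K$ implies $Ns_2>6M$ by \eqref{eq:sandwich}.
\end{proof}

\subsection{Tail bound}
Bounded jumps and negative drift give an exponential tail by the argument of \cite{BGT}, which is written out in Appendix~\ref{app:tail}.

\begin{lemma}\label{lem:tail}
For every $x\ge0$, $\ \Pr(V(S)>K+x)\le e^{-x/(4M)}$.
\end{lemma}

\subsection{Proving Theorem \ref{thm:main}}
From $X\le V$ and Lemma~\ref{lem:tail},
\[
E\left[\left((X(S)-K)^+\right)^r\right]\le\int_0^\infty rx^{r-1}e^{-x/(4M)}\,dx=r!\,(4M)^r\le2\,(2rM)^r.
\]
The last step uses $(r-1)!\le(r/2)^{r-1}$, which is trivial for $r=1$ and is otherwise the AM--GM inequality for $1,\dots,r-1$. Dividing by $N^r$ gives \eqref{eq:strong}. Since $k\log N\ge32b\log2>6b$, inequality \eqref{eq:LY} follows. \qed

\section{Proof of Corollary \ref{cor:wait}}
We have $w_j=1$ for $j\ge\beta/4+4M$, so \eqref{eq:V} gives $Q\le V+5M$. Lemma~\ref{lem:tail} gives $E[V(S)]\le K+4M$. Hence $E[Q(S)]\le(6b+9)M$, which is the first claim.

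Under the additional assumptions, the blocking probability $p_{\mathcal B}=E[A_b(S)]$ satisfies
\[
p_{\mathcal B}\le E[S_b]\le\frac{E[Q(S)]}{(b-1)N}\le\frac{6b+9}{(b-1)\beta}\le\frac{21}\beta .
\]
Therefore $\lambda(1-p_{\mathcal B})\ge1-22/\beta\ge1/2$. By Little's law,
\[
E[W]=\frac{E[Q(S)]}{\lambda N(1-p_{\mathcal B})}\le\frac{12b+18}{\beta}.
\]
The identity $E[GQ(S)]=0$ reads $\lambda(p_{\mathcal W}-p_{\mathcal B})=E[S_2]$. Since $E[S_2]\le(6b+9)/\beta$ and $\lambda\ge1/2$, we conclude that $p_{\mathcal W}\le(12b+39)/\beta$. \qed

\section{Conclusion}
We derived the moment bound of Liu and Ying from one drift inequality, for a function that interpolates between the total number of jobs and the number of waiting jobs. The argument never has to show that idle servers are scarce with high probability. That step is the source of the logarithm in \cite{LY}, and without it the upper bounds have order $N^\alpha$ throughout $\Pi$.

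\begin{thebibliography}{99}
\bibitem{BGT} D. Bertsimas, D. Gamarnik and J. N. Tsitsiklis. Performance of multiclass Markovian queueing networks via piecewise linear Lyapunov functions. \emph{Ann. Appl. Probab.} 11(4), 2001.
\bibitem{Bra} A. Braverman. Steady-state analysis of the join-the-shortest-queue model in the Halfin--Whitt regime. \emph{Math. Oper. Res.} 45(3), 2020.
\bibitem{EG} P. Eschenfeldt and D. Gamarnik. Join the shortest queue with many servers. The heavy-traffic asymptotics. \emph{Math. Oper. Res.} 43(3), 2018.
\bibitem{GW} V. Gupta and N. Walton. Load balancing in the nondegenerate slowdown regime. \emph{Oper. Res.} 67(1), 2019.
\bibitem{Haj} B. Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. \emph{Adv. Appl. Probab.} 14(3), 1982.
\bibitem{HW} S. Halfin and W. Whitt. Heavy-traffic limits for queues with many exponential servers. \emph{Oper. Res.} 29(3), 1981.
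\bibitem{Kus} H. J. Kushner. \emph{Approximation and Weak Convergence Methods for Random Processes}. MIT Press, 1984.
\bibitem{LY} X. Liu and L. Ying. On universal scaling of distributed queues under load balancing. arXiv:1912.11904, 2019. Journal version: Universal scaling of distributed queues under load balancing in the super-Halfin--Whitt regime, \emph{IEEE/ACM Trans. Netw.} 30(1), 2022.
\bibitem{LYsub} X. Liu and L. Ying. Steady-state analysis of load-balancing algorithms in the sub-Halfin--Whitt regime. \emph{J. Appl. Probab.} 57(2), 2020.
\bibitem{LYhet} X. Liu and L. Ying. Zero-waiting load balancing with heterogeneous servers in heavy traffic. arXiv:2509.23918, 2025.
\bibitem{You} W. You. Routing information and stationary limits in many-server load balancing. arXiv:2611.19766, 2026.
\bibitem{ZBM} Z. Zhao, S. Banerjee and D. Mukherjee. Many-server asymptotics for join-the-shortest-queue in the super-Halfin--Whitt scaling window. \emph{Math. Oper. Res.}, doi:10.1287/moor.2021.0133; arXiv:2106.00121.
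\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{lem:tail}}\label{app:tail}
Let $p(t)=\Pr(V(S)>t)$. Fix a real $t\ge K$ and set $f=(V-t+1)^+$. Lemma~\ref{lem:drift} gives three cases.
\begin{itemize}
\item If $V(s)>t$, then $f=V-t+1$ before and after any jump, so $Gf(s)=GV(s)\le-\beta/2$.
\item If $V(s)\le t-2$, then $f=0$ before and after any jump, so $Gf(s)=0$.
\item Otherwise $Gf(s)\le\lambda N$, because only arrivals increase $f$, and by at most one.
\end{itemize}
Thus $E[Gf(S)]=0$ implies $\frac\beta2\,p(t)\le\lambda N\,\bigl(p(t-2)-p(t)\bigr)$. Since $\lambda N+\beta/2\le N$,
\[
p(t)\le\left(1-\frac{\beta/2}{\lambda N+\beta/2}\right)p(t-2)\le\left(1-\frac1{2M}\right)p(t-2)\le e^{-1/(2M)}\,p(t-2).
\]
Apply this at $t=K+x-2j$ for $j=0,\dots,\lfloor x/2\rfloor$. There are at least $x/2$ such steps and $p\le1$, so $p(K+x)\le e^{-x/(4M)}$. \qed

\end{document}
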